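# Long-time asymptotics of long-range anisotropic Heisenberg models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the magnetization relaxes in Heisenberg models with arbitrary anisotropy and field, and with Kac-normalized couplings $r^{-\alpha}$, $0<\alpha<d$. The initial state is a homogeneous product state, pure or mixed, whose mean-field orbit is linearly stable and nonresonant. For $\alpha<3d/4$ we prove an explicit Gaussian relaxation law on the time scale $\sqrt N$, with no threshold at $\alpha=d/2$. For the Emch–Radin chain with a generic, arbitrarily weak exchange term of suitable sign, we prove this law for all $\alpha<1$. The relaxation does not lead to thermal equilibrium: for all $\alpha<d$, equilibration takes longer than any power of $N$.

## 1. Introduction

Pair interactions that fall off as $r^{-\alpha}$, with $\alpha$ below the lattice dimension $d$, are not summable. Once a Kac factor has made the energy extensive, such systems can remain out of equilibrium for times that grow with the number $N$ of constituents. These quasistationary states are well documented in classical models [1].

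For quantum spins, Kastner [2] proved the effect in the exactly solvable Emch–Radin (Ising) model. Its transverse magnetization decays on the time scale $N^q$, where
$$q=\min\{1/2,\,1-\alpha/d\}.\tag{1}$$
He proposed anisotropic Heisenberg models as the next case to study. The solvable case was later extended to correlation functions [3], and Bachelard and Kastner [4] argued that the threshold at $\alpha=d/2$ is universal.

The rigorous results we know for noncommuting interactions are less precise. Mean-field theory is exact as $N\to\infty$ at fixed time [5], and Mori [6] showed that local permutation operators in a chain are almost conserved for $t\ll N^{1-\alpha}$. Neither result determines how the magnetization relaxes. For $\alpha=0$ the problem is semiclassical, and regular orbits dephase in a time $\sqrt N$. For $\alpha>0$, Mori's numerics gave $\ln N$ instead [6]. Other approximate and numerical studies find robust collective motion and prethermal plateaus [7–9], which have been related to the discrete spectrum of the couplings [7,10].

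This article proves three results for initial states with a stable, nonresonant mean-field orbit $m(t)=\sum_n c_ne^{in\Omega_0t}$.

(a) The magnetization obeys
$$\langle M\rangle(t)=\sum_n c_n\,e^{in\Omega_0t}\,e^{-n^2\Delta^2t^2/2N}+o(1)$$
for $|t|\le N^b$ and any $b<\min\{2/3,2q\}$, with an explicit constant $\Delta$. For $\alpha<3d/4$ this covers the whole decay.

(b) A weak exchange term changes the Emch–Radin exponent (1) to $1/2$ for every $\alpha<d=1$.

(c) For every $\alpha<d$, the magnetization stays on the orbit for longer than any power of $N$.

The proof uses a Birkhoff normal form, a method familiar from closed orbits in semiclassical analysis [11], Hamiltonian PDEs [12] and prethermalization [13]. Here the Hamiltonian has no small parameter, and the individual spins are far from classical. Smallness comes from an entropy comparison with mixtures of product states, in the spirit of [14,15].

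Section 2 introduces the model and verifies the hypotheses in examples. Section 3 constructs the normal form at finite $N$. Section 4 derives (c), (a) and (b) as Propositions 1–3, and Section 5 discusses their scope.

## 2. Long-range Heisenberg model

Place Pauli operators $\sigma_x$ on the torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $N=L^d$. We write $\mathbb E$ for the average over all lattice variables in an expression. Let $J(0)=0$ and $J(x)\propto|x|^{-\alpha}$ otherwise, with $\mathbb EJ=1$. The Hamiltonian is
$$H=\tfrac N2\,\mathbb E\,J(x-y)\,\sigma_x\cdot g\sigma_y-N\,h\cdot M,\qquad M=\mathbb E\,\sigma_x,\tag{2}$$
where $g$ is a real symmetric $3\times3$ matrix and $h\in\mathbb R^3$. The Emch–Radin model has $g=\mathrm{diag}(0,0,1)$ and $h\parallel e_z$.

Let $\rho_m=\bigotimes_x(1+m\cdot\sigma_x)/2$, with expectation $\langle\cdot\rangle_m$. The initial state is $\rho=\rho_{m_0}$, where $0<\mu=|m_0|\le1$. By translation invariance, $A=\sum_xa_x\cdot\sigma_x$ satisfies $\langle A\rangle(t)=\sum_xa_x\cdot\langle M\rangle(t)$, so it suffices to study $M$.

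The mean-field energy is $\mathcal E(m)=\frac12m\cdot gm-h\cdot m$, and the mean-field equation is
$$\dot m=F(m)=2\nabla\mathcal E\times m.\tag{3}$$
We assume that the orbit $\Gamma$ of $m_0$ is periodic and nonconstant. An invariant neighbourhood $\mathcal U$ of $\Gamma$ then has coordinates $I_1=\mathcal E-\mathcal E(m_0)$, $I_2=m^2-\mu^2$ and an angle $\varphi$, with $\dot\varphi=\Omega(I_1,I_2)=2\pi/T$.

Let $\lambda_k^N$, $k\in(-L/2,L/2]^d$, be the Fourier coefficients of $J$. After rescaling to the unit torus, $J$ converges in $L^1$. Hence $\lambda_k^N$ converges uniformly in $k$ to
$$\lambda_k=\int_{[-1/2,1/2]^d}|x|^{-\alpha}\cos(2\pi k\cdot x)\,dx\Big/\int_{[-1/2,1/2]^d}|x|^{-\alpha}dx .$$
The set $\Sigma=\{0\}\cup\{\lambda_k:k\ne0\}\subset(-1,1)$ is compact and countable. For $d=1$, integration by parts gives $\lambda_k>0$.

A spin wave with Fourier coefficient $\lambda$ obeys
$$\dot v=\mathsf Av=2\nabla\mathcal E\times v+2\lambda\,(gv)\times m(t).\tag{4}$$
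The propagator $\Phi_t$ has determinant one and conserves $m\cdot v$, so $\Phi_T$ restricts to an area-preserving map of the oriented plane $m^\perp$. We call $\Gamma$ **stable** if this restriction has trace in $(-2,2)$ for all $\lambda\in\Sigma$. It is then conjugate in $SL(2,\mathbb R)$ to the rotation by a unique angle $\nu(\lambda)$ mod $2\pi$. We call $\Gamma$ **nonresonant** if, for every finite family $\lambda_a\in\Sigma$, $\tau_a=\pm1$,
$$\sum_a\tau_a\ne0\quad\Longrightarrow\quad\sum_a\tau_a\nu(\lambda_a)\notin2\pi\mathbb Z.\tag{5}$$
Resonances that conserve the number of spin waves are allowed. We check these hypotheses in three settings.

*Emch–Radin model with exchange.* Take $g=\mathrm{diag}(-\gamma,-\gamma,1)$, $h=h_ze_z\ne0$, $m_0=\mu e_x$ and $\gamma>-\min\Sigma$. For $d=1$ this just means $\gamma>0$. The orbit is the equator, and $T=\pi/|h_z|$. In the frame rotating with $m(t)$, equation (4) reads
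$$\dot v=\tilde{\mathsf A}v=-2m\times(\gamma+\lambda g)v.\tag{6}$$
Thus $\nu(\lambda)=-2\mu T\sqrt{\gamma(1-\lambda)(\gamma+\lambda)}$. The analytic functions $\gamma\mapsto\sqrt{\gamma+\lambda}$ are linearly independent for distinct $\lambda$. Outside a countable set of $\gamma$, none of the sums in (5) therefore vanishes. For each remaining $\gamma$, both hypotheses hold for all but countably many $h_z$.

*Transverse-field Ising chain.* Take $d=1$, $g=\mathrm{diag}(0,0,1)$ and $h=h_xe_x$ with $h_x>\mu/3$. As an orbit shrinks to the point $\mu e_x$,
$$\nu(\lambda)\to-2\pi\sqrt{(h_x+\lambda\mu)/(h_x+\mu)}\in(-2\pi,-\pi)$$
uniformly on $\Sigma$, so small orbits are stable. As before, the limiting angles satisfy (5) outside a countable set of $h_x$. For the remaining $h_x$, analyticity in the energy shows that only countably many small orbits on the sphere $|m|=\mu$ are resonant.

*Generic couplings.* Outside a countable set of $\alpha$, Lebesgue-almost every stable triple $(g,h,m_0)$ is nonresonant. The stable triples form an open set, which is nonempty by the first example.

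To prove this we use a Krein-signature argument [16]. Replacing $g$ by $g+c\mathbb 1$ leaves $\Gamma$ unchanged. In a periodic orthonormal frame of $m(t)^\perp$, the components $z_\pm=v_1\pm iv_2$ obey
$$\dot z_+=i(\zeta+\beta)z_++\kappa z_-,\qquad\dot z_-=\bar\kappa z_+-i(\zeta+\beta)z_-,\qquad\zeta=2c\mu(1-\lambda).$$
Here $\beta(t)\in\mathbb R$ and $\kappa(t)\in\mathbb C$ are periodic and independent of $c$.

For $\operatorname{Im}c>0$, the form $|z_+|^2-|z_-|^2$ strictly decreases. Exactly one Floquet multiplier $\varrho_\lambda(c)$ therefore lies in the open unit disc, and its solution has $|z_+|>|z_-|$ at all times. This multiplier is holomorphic and continues analytically to $e^{i\nu(\lambda)}$ at stable real $c$. The equation for $z_+$ gives $\ln|\varrho_\lambda|=-T\operatorname{Im}\zeta+O(1)$.

If a given resonance holds for uncountably many stable $c$, then $\prod_a\varrho_{\lambda_a}^{\tau_a}\equiv1$, and so $\sum_a\tau_a(1-\lambda_a)=0$. For fixed wave vectors this sum is analytic in $\alpha<d$, and it equals $\sum_a\tau_a\ne0$ at $\alpha=0$. It thus vanishes for only countably many $\alpha$. Fubini's theorem completes the argument.

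## 3. Finite-system time evolution

From now on $\Gamma$ is stable and nonresonant, and $N$ is large. Fix $1<p<\min\{2,d/\alpha\}$, with conjugate exponent $p'$, and put
$$\varepsilon=N^{-1/p'},\qquad\theta=1/(2p').$$
The number $1/p'$ can be taken arbitrarily close to $q$. With $|K|_p=(\mathbb E|K|^p)^{1/p}$ we have $|J|_p\le C$. Constants never depend on $N$. The operator norm is $\|\cdot\|$, and the Hilbert–Schmidt norm is $\|\cdot\|_2$.

### 3.1 Operator calculus

A *kernel of length $n$* is a translation-invariant map $K:\Lambda^n\to(\mathbb C^3)^{\otimes n}$ with zero mean in each variable. Kernels of length zero are numbers, and kernels of length one vanish. The associated *word* is
$$W(K)=\mathbb E\,K_{a_1\dots a_n}(x_1,\dots,x_n)\,\sigma^{a_1}_{x_1}\cdots\sigma^{a_n}_{x_n}.$$
It satisfies $\|W(K)\|\le C|K|_p$, and it is unchanged if each $\sigma_x$ is replaced by $\sigma_x-m$.

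A *symbol* is a smooth kernel-valued function $K(m)=\int e^{i\xi\cdot m}\hat K(\xi)\,d\xi$ with fixed compact support. Each of its derivatives must be bounded in $|\cdot|_p$, uniformly in $N$. Set
$$\operatorname{Op}K=\int e^{i\xi\cdot M}\,W(\hat K(\xi))\,d\xi.\tag{7}$$
For length zero this is the Weyl calculus [17]. By the Paley–Wiener theorem, only the values of $K$ near the closed unit ball matter. Polynomials are therefore allowed as symbols, and they give symmetrized polynomials in $M$. In particular,
$$H/N=\operatorname{Op}\mathcal E+\tfrac12g_{ab}W^{ab},\qquad W^{ab}=\mathbb E\,(J(x-y)-1)\,\sigma_x^a\sigma_y^b .$$

Give $N^{-j}\operatorname{Op}K$ the *order* $3j+\text{length}(K)$. Let $\mathcal A_n$ consist of the operators that have a norm-asymptotic expansion in such terms, finitely many for each $j\ge0$ and all of order at least $n$. Let $\mathcal I\subset\mathcal A_0$ consist of those with an expansion whose symbols all vanish on a fixed neighbourhood of $\Gamma$. We never need uniqueness of the expansions.

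Products are computed from two facts:

- $e^{i\xi\cdot M}e^{i\eta\cdot M}=e^{i\zeta\cdot M}$, where $\zeta=\xi+\eta-N^{-1}\xi\times\eta+\cdots$ is the Baker–Campbell–Hausdorff series.
- Conjugation by $e^{i\eta\cdot M}$ rotates every spin by the angle $2|\eta|/N$.

Since $\hat K$ decays rapidly, we may restrict to $|\xi|,|\eta|\le N^{1/4}$ and Taylor-expand in $1/N$. Derivatives of $e^{i\zeta\cdot M}$ in $\zeta$ are bounded, and integration by parts turns them into factors of $im$ in the symbol. This gives
$$\operatorname{Op}K\operatorname{Op}K'\sim\sum_jN^{-j}\operatorname{Op}B_j(K,K'),$$
where $B_0=K\otimes K'$ and each $B_j$ is bidifferential in $m$. Adjoints are expanded in the same way.

Put $\{X,Y\}=iN[X,Y]$. The bracket of two words is a sum over pairs of spins, one from each word. Their sites are identified, and the pair becomes $-2\epsilon_{abc}\sigma^c_x$. By translation invariance, the merged kernel has norm at most $C|K|_p|K'|_p$. Its mean-free part in $x$ is a kernel of length $n+n'-1$. Its mean gives length $n+n'-2$ and a factor $M^c$, which can be moved to the left at relative cost $1/N$. Consequently
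$$\mathcal A_n\mathcal A_{n'}\subset\mathcal A_{n+n'},\qquad\{\mathcal A_0,\mathcal A_n\}\subset\mathcal A_n,\qquad\{\mathcal A_n,\mathcal A_{n'}\}\subset\mathcal A_{n+n'-2}\quad(n,n'\ge2).\tag{8}$$
All these operations are local in $m$. Thus $\mathcal I$ is stable under adjoints, and under products and brackets with $\mathcal A_0$.

We also need one leading term. Let $f$ be a real scalar symbol. Let $Q$ have length two and real symmetric Fourier coefficients $Q_k=Q_{-k}$. For $K$ of length $n$, the same computation gives
$$\{\operatorname{Op}f+\tfrac12\operatorname{Op}Q,\ \operatorname{Op}K\}\in\operatorname{Op}(\mathcal DK)+\mathcal A_{n+1}.\tag{9}$$
Here $K(m)$ is viewed as an $n$-linear form on mean-zero vector fields $v$, and $\mathcal D$ is the derivative along
$$\dot m=2\nabla f\times m,\qquad\dot v_k=2\nabla f\times v_k+2(Q_kv_k)\times m.\tag{10}$$

A *generator* $G$ will be the self-adjoint part either of such a $\frac12\operatorname{Op}Q$, or of a finite sum of terms of order at least three. For $X\in\mathcal A_0$ and any $r$, there are operators $X_u\in X+\mathcal A_2$, $|u|\le1$, with
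$$X_0=X,\qquad\partial_uX_u-\{G,X_u\}\in\mathcal A_r.\tag{11}$$
For $G\in\mathcal A_3$, truncate the Lie series. In the quadratic case, (9) reduces (11) to a triangular system of linear ODEs for the symbols, with bounded diagonal part acting pointwise in $m$. If $X$ is self-adjoint, or belongs to $\mathcal I$, then $X_u$ can be chosen with the same property.

### 3.2 Bounds in product states

Let $W=W(K)$ have length $n\ge2$, with $|K|_p\le1$, and let $|m|\le1$. Call a bounded single-site operator with zero mean in $\rho_m$ a *letter*. A product of letters has zero expectation if some site occurs exactly once.

Among all configurations of $u$ points, the fraction in which no site occurs exactly once is at most $2^u(u/N)^{u/2}$. Indeed, at least half the points must repeat an earlier one. Hölder's inequality gives, for all integers $s\ge1$ and with $C$ independent of $s$,
$$\langle(W^\dagger W)^s\rangle_m\le\big[C(s/N)^{\theta n}\big]^{2s}.\tag{12}$$

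A sharper bound holds after subtracting the mean. Write $W$ in the letters $\sigma_x-m$ and sort its terms by which sites coincide. At each site, split the product into its mean and a letter, and sum over the sites that carry no letter. Each coincidence multiplies the bound on the kernel norm by $N^{-1}N^{1/p}=\varepsilon$.

Thus $c(m)=\langle W\rangle_m$ is a polynomial with coefficients $O(\varepsilon)$. Put $W^\circ=W-\operatorname{Op}c$, and expand $\operatorname{Op}c$ about $m$ in the same way. Then $W^\circ$ is a bounded number of terms of three kinds:

- constants of size $O(\varepsilon^2)$;
- linear terms, namely $O(\varepsilon)$ times the lattice average of a letter;
- averages of two or more letters on *distinct* sites, with translation-invariant weights $K_i$ satisfying $|K_i|_p\le C$.

Consider a product of $s$ nonconstant terms. In a contributing configuration, join two terms if they share a site. Choose a rooted spanning forest, and a pair of equal points for each edge. We bound the expectation by summing over these forests, dropping all constraints between different trees.

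For a tree with $j$ terms and $u\le nj$ points, the edge equalities have probability $N^{-(j-1)}$. Conditional on them, $\prod_i|K_i|$ has $L^p$ norm $\prod_i|K_i|_p$, by translation invariance. There remain $u-j+1$ independent uniform positions, which must take at most $u/2$ values. So there are $e\ge u/2-j+1$ further coincidences. The conditional weight of the tree is at most $C^j\varepsilon^2$ in each of the following exhaustive cases.

1. The tree has at least two linear terms. These supply $\varepsilon^2$.
2. It has one linear term. Then $e\ge1$, and Hölder's inequality supplies a further factor $(u^2/N)^{1/p'}$.
3. It has no linear term and $e\ge2$. Hölder's inequality supplies $(u^4/N^2)^{1/p'}$.
4. It has no linear term and $e=1$. Then $u=2j$, and the terms form a cycle of length $j\ge2$. By Young's inequality the weight is at most $C^jN^{-1}|K_1|_2|K_2|_2$. This is at most $C^j\varepsilon^2$, since $|K_i|_2\le N^{1/p-1/2}|K_i|_p$.

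Each term is either a root, at cost $C\varepsilon^2$, or chooses a parent, at total cost $Cs/N$. Including the constant terms, we obtain
$$\langle(W^{\circ\dagger}W^\circ)^s\rangle_m\le\big[C(s/N+\varepsilon^2)\big]^{2s}.\tag{13}$$

Two nonconstant terms can only form a single tree, so $W$ has variance $O(\varepsilon^2/N)$. Combine this with $c=O(\varepsilon)$ and $\|(e^{i\xi\cdot M}-e^{i\xi\cdot m})\rho_m^{1/2}\|_2\le|\xi|N^{-1/2}$. The result is
$$\|(X-\langle X\rangle_m)\rho_m^{1/2}\|_2\le C\varepsilon N^{-1/2}\qquad(X\in\mathcal A_2).\tag{14}$$

Call $X\in\mathcal A_2$ *centred* if $\langle X\rangle_m=O(\varepsilon^2)$ uniformly for $|m|\le1$. The following operators are centred:

- $W^{ab}$, because $J(0)=0$;
- brackets of two elements of $\mathcal A_2$, by (14);
- $\{G,M^2\}$, because $M^2$ commutes with $\rho_m$;
- elements of $\mathcal A_4$, by (12).

Up to $O(1/N)$, any $X\in\mathcal A_2$ is a finite sum of integrals (7) with $W^\circ$ in place of $W$, plus a term $\operatorname{Op}f$ for which $f/\varepsilon$ is a scalar symbol. Hence $\|\operatorname{Op}f\|\le C\varepsilon$. If $X$ is centred, (13) shows that $|f|\le C\varepsilon^2$ on the unit ball. We claim that then $\|\operatorname{Op}f\|\le C\varepsilon^2$.

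To see this, let $V$ be the coherent-state isometry from the spin-$S$ representation into $L^2$ of the sphere $|m|=2S/N$. It satisfies $V^\dagger m^aV=\frac S{S+1}M^a$ [18]. Therefore
$$\sum_a(VM^a-m^aV)^\dagger(VM^a-m^aV)=4S/N^2\le2/N.$$
Duhamel's formula gives $\|Ve^{i\xi\cdot M}-e^{i\xi\cdot m}V\|\le C|\xi|N^{-1/2}$. So $\|\operatorname{Op}f\|\le\sup_{|m|\le1}|f|+C\varepsilon N^{-1/2}$, which proves the claim.

### 3.3 Bounds in flat states

We now transfer these bounds to a class of states that the dynamics will preserve. A density operator is represented as $\psi\psi^\dagger$. Let $\Pi_S$ project onto total spin $S$, and put
$$w_S=(\tfrac12+\tfrac SN)^{N/2+S}(\tfrac12-\tfrac SN)^{N/2-S}.$$
The largest eigenvalue of $\rho_m\Pi_S$ is at most $w_S$, with equality for $|m|=2S/N$. By Schur's lemma, the average of $\rho_m$ over that sphere dominates $w_S\Pi_S/(N+1)$.

Fix $S_0\ge\mu N/4$. All estimates below are uniform in $S_0$. We consider operators $\psi$ with
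$$\|\psi\|_2\le C,\qquad\|\psi\|^2\le Cw_{S_0}.\tag{15}$$
These conditions survive any unitary evolution.

Suppose first that $\Pi_S\psi=0$ for $|S-S_0|>yN$, where $\varepsilon^2\le y\le1$. Put $\tilde y=y\ln(e/y)$ and $s=\lceil N\tilde y\rceil$, so that $s$ is at least a positive power of $N$. In this window $\ln(w_{S_0}/w_S)\le Cs$. Hence $\psi\psi^\dagger$ is at most $e^{Cs}$ times a mixture of the states $\rho_m$. Hölder's inequality for the spectral measure of $W^\dagger W$ gives
$$\|W\psi\|_2\le C\|\psi\|_2^{1-1/s}\sup_m\langle(W^\dagger W)^s\rangle_m^{1/2s},$$
and likewise for $W^\circ$. Since $\|\psi\|_2^{1-1/s}\le e\|\psi\|_2+e^{1-s}$, Section 3.2 yields
$$\|X\psi\|_2\le Cb\,\|\psi\|_2+O(N^{-\infty}),\qquad b=\begin{cases}\tilde y^{\theta n}&X\in\mathcal A_n,\\ \tilde y+\varepsilon&X\in\mathcal A_2,\\ \tilde y&X\text{ centred}.\end{cases}\tag{16}$$

Call $\psi$ *$y$-flat* if (15) holds and, for every $\delta>0$, its component with $|S-S_0|>N^{1+\delta}y$ has Hilbert–Schmidt norm $O(N^{-\infty})$. Then (16) holds with $N^\delta y$ in place of $\tilde y$. *Flat* means $\varepsilon^2$-flat. Elements of $\mathcal A_0$ preserve $y$-flatness, because $e^{i\xi\cdot M}$ conserves $S$ and each $\sigma_x$ changes it by at most one.

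Let $\psi$ be flat and let $G$ be a generator. We show in two steps that $\psi_u=e^{iuNG}\psi$ is flat for $|u|\le1$.

*A rough bound.* Put $y_S=\max\{\varepsilon,|S-S_0|/N\}$ and
$$\omega_S=N^{D\beta_S},\qquad\beta_S=\min\{\beta_*,\ \ln\ln(e/\varepsilon)-\ln\ln(e/y_S)\},$$
with constants $D,\beta_*>0$. The operator $G$ connects only sectors with bounded $|S-S'|$, and for these $|\omega_{S'}/\omega_S-1|\le CD\ln N/(N\tilde y_S)$. Applying (16) to each $\Pi_S\psi_u$ gives
$$\Big|\frac d{du}\sum_S\omega_S\|\Pi_S\psi_u\|_2^2\Big|\le C_1D\ln N\sum_S\omega_S\|\Pi_S\psi_u\|_2^2+O(N^{-\infty}),$$
where $C_1$ is independent of $D$ and $\beta_*$. The sum is initially bounded, so it remains $O(N^{C_1D})$. Take $\beta_*=C_1+1$. The sectors with $\beta_S=\beta_*$ then carry weight $O(N^{-D})$ for every $D$. Thus $\psi_u$ is $N^{-\kappa}$-flat, with $\kappa=e^{-\beta_*}/p'$.

*The sharp bound.* For a prescribed $D$, write $X\equiv Y$ if $X-Y$ is bounded and is $O(N^{-D})$ on flat states. Duhamel's formula expresses $e^{iuNG}Xe^{-iuNG}-X_u$ as an integral of conjugates of the remainder in (11). For $r$ large, the rough bound and (16) therefore give
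$$e^{iuNG}Xe^{-iuNG}\equiv X_u.\tag{17}$$
If $X\equiv Y$ and $Y\in\mathcal A_0$, then also $X^j\equiv Y^j$, because $X^j-Y^j=\sum_iX^{j-1-i}(X-Y)Y^i$.

Apply this to $X=M^2-4S_0(S_0+1)/N^2$. Integrating (11) and using the list in Section 3.2 shows that $X_u-X$ is centred. Iterating (16) gives, for every $j$ and $\delta$,
$$\|X^j\psi_u\|_2\le\|X_{-u}^j\psi\|_2+O(N^{-D})\le C(N^\delta\varepsilon^2)^j,$$
where $D$ is chosen after $j$. Since $S_0\ge\mu N/4$, Markov's inequality shows that $\psi_u$ is flat. In particular, conjugation by $e^{iuNG}$ preserves the relation $\equiv$.

### 3.4 Normal form

For any $D$ we construct a finite product $U$ of unitaries $e^{iNG}$ such that
$$U(H/N)U^\dagger\equiv Z+B,\qquad Z=Z^\dagger\in\operatorname{Op}\mathcal E+\mathcal A_2,\quad[Z,M^2]=0,\quad B\in\mathcal I.\tag{18}$$
The neighbourhood $\mathcal U$ may shrink at each step. Symbols defined on it are multiplied by cutoffs equal to one near $\Gamma$, and the resulting errors go into $B$.

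*Multipliers.* The Hausdorff–Young inequality gives $\sum_k|\lambda_k^N|^{2j}\le C$ for an integer $j\ge p'/2$. Expand $e^{it\lambda_k^N}$ to degree $j-1$. The polynomial part consists of convolution powers of $J$, and the remainder has a convolution kernel of $L^2$ norm $O(|t|^j)$. So this Fourier multiplier has $L^p$ operator norm at most $C(1+|t|)^j$.

By Fourier inversion, any function of $(m,\lambda_{k_1}^N,\dots,\lambda^N_{k_n})$ that is smooth near $\Gamma\times\Sigma^n$ therefore acts, after a cutoff, as a multiplier on symbols.

*Neutral symbols.* Decompose each tensor index into the weights $\tau_a\in\{0,\pm1\}$ of rotations about $m$. A component is *neutral* if $\sum_a\tau_a=0$. Pairing opposite weights writes a neutral symbol as $\sum_ik_i(m;x)\,T_i(m)$. Here the $k_i$ are scalar-valued, and each $T_i$ is a tensor product of factors $m^a$, $\delta^{ab}$ and $\epsilon^{abc}m^c$. Up to higher order, its quantization is
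$$\sum_i\mathbb E\,\operatorname{Op}\big(k_i(\cdot\,;x)\big)\,\big[T_i(M)_{a_1\dots a_n}\sigma_{x_1}^{a_1}\cdots\sigma_{x_n}^{a_n}\big].\tag{19}$$
The square bracket is rotation invariant, so (19) commutes with $M^2$ exactly.

*Order two.* Let $m\in\mathcal U$ and let $\lambda$ be near $\Sigma$. There is a unique matrix $a(m,\lambda)$ with range in $m^\perp$, symmetric and traceless on $m^\perp$, such that $e^{-a}\Phi_Te^a$ is a rotation about $m$. Indeed, on $m^\perp$ the matrix $e^{-2a}$ must be the $\Phi_T$-invariant positive form of determinant one. The remaining column is fixed by requiring $e^am$ to be the fixed vector of $\Phi_T$ in $m+m^\perp$.

The matrix $a$ is smooth and vanishes at $\lambda=0$. It can be written uniquely as $av=2(Pv)\times m$, with $P$ symmetric and $m\cdot Pm=0$. Applying the multiplier $P/\lambda$ to $J-1$ shows that $P_k=P(m,\lambda_k^N)$ defines a symbol.

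Let $G$ be the self-adjoint part of $\frac12\operatorname{Op}P$. Under (11), $H/N$ becomes $\operatorname{Op}\mathcal E+\frac12\operatorname{Op}Q_u$ modulo $\mathcal A_3$. By (9), the matrix $\mathsf A_u$ of the associated spin-wave equation (10) obeys
$$\partial_u\mathsf A_u=[\mathsf A_u,a]-F\cdot\nabla a,\qquad\text{so}\qquad\mathsf A_u=e^{-ua}\mathsf Ae^{ua}-e^{-ua}\,F\cdot\nabla e^{ua}.$$
At $u=1$ the propagator is $\Psi_t=e^{-a(m(t))}\Phi_te^{a(m)}$. It intertwines the rotations by $\nu\notin\pi\mathbb Z$ about $m$ and about $m(t)$. It also conserves $m\cdot v$ and has determinant one. Hence $\Psi_t$ is itself a rotation taking $m$ to $m(t)$.

It follows that $v\mapsto(Q_1v)\times m$ is antisymmetric. Its range lies in $m^\perp$, so it is a multiple of $v\mapsto v\times m$. Thus $Q_1$ is a combination of $\mathbb 1$ and $mm^{\mathsf T}$, and is neutral. Using the self-adjoint part of (19), we obtain (18) up to a remainder $R\in\mathcal A_3$.

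*Higher orders.* Suppose that $R\in\mathcal A_n$, $n\ge3$. We may take $B$ and $R$ self-adjoint. Move the neutral terms of order $n$ into $Z$, again using (19). For each remaining term $N^{-j}\operatorname{Op}K$ of order $n$, set
$$K'=(\Psi_T^*-1)^{-1}\int_0^T\Psi_t^*K\,dt,\qquad(\Psi_t^*K)(m;v)=K(m(t);\Psi_tv).$$
The pullback $\Psi_t^*$ preserves weights, and $\Psi_T^*$ multiplies a component by $\exp\big(i\sum_a\tau_a\nu(m,\lambda^N_{k_a})\big)$. By (5) and compactness, this factor stays away from one for $m$ near $\Gamma$ and all $\lambda$'s near $\Sigma$. So $K'$ is a symbol after a cutoff, and $\mathcal DK'=K$ near $\Gamma$.

Let $G\in\mathcal A_n$ be the self-adjoint part of $\sum N^{-j}\operatorname{Op}K'$. By (9), $\{G,Z\}$ cancels these terms modulo $\mathcal I+\mathcal A_{n+1}$. By (8), all other corrections in the Lie series lie in $\mathcal I+\mathcal A_{n+1}$. The remainder has thus gained one order. After finitely many steps, (16) gives $R\equiv0$, which proves (18).

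## 4. Thermodynamic limit

### 4.1 Lower bound on the equilibration time

The sectors $S_0<\mu N/4$ have exponentially small weight in $\rho$, by Hoeffding's inequality for $m_0\cdot M$. For every other $S_0$, the operator $\psi_0=\rho^{1/2}\Pi_{S_0}$ is flat. Since $Z$ commutes with $M^2$,
$$\phi(t)=e^{-iNZt}U\psi_0$$
is flat uniformly in $t$. It remains to show that $B$ is negligible on $\phi(t)$.

Call $X\in\operatorname{Op}f+\mathcal A_2$, with $f$ real, *small on $\phi$* if there is a $c>0$ such that $\|X^j\phi\|_2\le C_jN^{-cj}$ for all $j$. We use two facts.

(i) *If $f(m_0)=0$, then $X$ is small on $\phi(0)$.* By (17), it suffices to prove this on $\psi_0$. Write $f=\sum_af_a\,(m^a-m_0^a)$, and commute the factors $M^a-m_0^a$ to the right. Each term of $X^j$ becomes an element of $\mathcal A_{2i}$ times $j-i$ such factors. For $i\le j/2$, independence of the spins gives the bound $O(N^{-j/4})$. For $i>j/2$, use (16).

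(ii) *Let $X_1,\dots,X_l$ be small on a flat $\phi$. If all symbols of $Y\in\mathcal A_0$ vanish near the common zeros of $f_1,\dots,f_l$, then $\|Y\phi\|_2=O(N^{-\infty})$.* Repeatedly dividing the lowest-order symbols by $\sum_if_i^{2j}$ gives $Y\in Y'\sum_iX_i^{2j}+\mathcal A_r$, with $Y'\in\mathcal A_0$. Both $j$ and $r$ are arbitrary.

Choose $\chi\in C_c^\infty(\mathcal U)$ equal to one near $\Gamma$. Facts (i) and (ii), applied to $M^a-m_0^a$, show that $(1-\operatorname{Op}\chi)\phi(0)=O(N^{-\infty})$.

The operators $Z-\mathcal E(m_0)$ and $M^2-\mu^2$ commute with $Z$, so by (i) they are small on $\phi(t)$ uniformly in $t$. The common zero set of their leading symbols consists of $\Gamma$ and possibly points outside $\mathcal U$. The symbols of $\{Z,\operatorname{Op}\chi\}$ and of $B\operatorname{Op}\chi$ vanish near this set, so (ii) applies to both operators.

The first of these shows that $(1-\operatorname{Op}\chi)\phi(t)=(1+|t|)\,O(N^{-\infty})$. The second then gives the same bound for $B\phi(t)$, for any $B\in\mathcal I$. Duhamel's formula and (18) yield, for polynomially bounded $t$,
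$$e^{-iHt}\psi_0=U^\dagger\phi(t)+O(N^{1-D}|t|).\tag{20}$$

The state $U^\dagger\phi(t)$ is flat, so (16) applies to it. If $f$ vanishes near $\Gamma$, then (17) shows that $U(\operatorname{Op}f)U^\dagger$ is equivalent to an element of $\mathcal I$. Contributions from different $S_0$ are Hilbert–Schmidt orthogonal. Summing over $S_0$, taking $D$ large and taking $1/p'$ close to $q$, we have proved the following.

**Proposition 1.** *Let $0<\alpha<d$, let $\Gamma$ be stable and nonresonant, and put $\psi(t)=e^{-iHt}\rho^{1/2}$. For all $D,\delta>0$, uniformly in $|t|\le N^D$,*
$$\|[M^2,\psi(t)]\|_2+\|W^{ab}\psi(t)\|_2=O(N^{-2q+\delta}).$$
*Moreover, $\|(\operatorname{Op}f)\psi(t)\|_2=O(N^{-D})$ for every smooth $f$ that vanishes near $\Gamma$.*

This state differs macroscopically from thermal equilibrium. Up to $O(1/N)$, the operator $\dot M=i[H,M]$ is $\operatorname{Op}F$ plus a combination of the $W^{ab}$. Hence
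$$\langle\dot M^2\rangle(t)\ge\min_\Gamma|F|^2-o(1)\qquad(|t|\le N^D).$$
In a Gibbs state at fixed $\beta>0$, Harris's inequality [19] gives instead
$$\langle(\dot M^a)^2\rangle\le\beta^{-1}\|[M^a,[H,M^a]]\|+\tfrac\beta{12}\|[\dot M^a,[H,\dot M^a]]\|=O(1/N).$$

### 4.2 Gaussian relaxation in rescaled time

We now determine the motion along the orbit. Put $\eta=N^{-2q+\delta}$, $\hat I_1=H/N-\mathcal E(m_0)$ and $\hat I_2=M^2-\mu^2$. Commutators in $\mathcal A_0$ are $O(1/N)$, so Proposition 1 implies
$$\operatorname{Op}(I_1^iI_2^j)\,\psi(t)=\hat I_1^i\,\psi(t)\,\hat I_2^j+O(\eta).\tag{21}$$
The norm of the first term on the right does not depend on $t$. For $i+j=2$, evaluating (21) at $t=0$ shows that this norm is $O(\eta)$.

Expand $\Omega=\Omega_0+\Omega_1I_1+\Omega_2I_2+O(I^2)$, and define
$$\hat\Omega\psi=\Omega_0\psi+\Omega_1\hat I_1\psi+\Omega_2\psi\hat I_2.$$
This map commutes with the time evolution. Let $f\in C_c^\infty(\mathcal U)$ depend on the angle through $e^{in\varphi}$, so that $F\cdot\nabla f=in\Omega f$. Rotations mix the $W^{ab}$ linearly, and therefore
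$$i[H,\operatorname{Op}f]=in\operatorname{Op}(\Omega f)+X_{ab}W^{ab}+O(1/N)$$
with bounded $X_{ab}$. By Proposition 1 and (21),
$$i[H,\operatorname{Op}f]\,\psi(t)=in(\operatorname{Op}f)\,\hat\Omega\psi(t)+O(\eta).$$

The same estimate holds for $e^{is\hat\Omega}\psi(t)$, since up to a phase this is $\psi(t-\Omega_1s/N)\,e^{is\Omega_2\hat I_2}$. The function
$$s\mapsto\big\langle\psi(s),(\operatorname{Op}f)\,e^{in(t-s)\hat\Omega}\psi(s)\big\rangle$$
therefore has derivative $O(\eta)$. Comparing $s=t$ with $s=0$ gives
$$\langle\operatorname{Op}f\rangle(t)=f(m_0)\,e^{in\Omega_0t}\big\langle e^{int\Omega_1\hat I_1}e^{int\Omega_2\hat I_2}\big\rangle_{m_0}+O(N^{-1/2}+\eta|t|).\tag{22}$$

To evaluate the expectation, put $Y_i=\nabla I_i(m_0)\cdot(M-m_0)$. The unitary $e^{isY_i}$ maps $\rho$ to some $\rho_m$ with $|m-m_0|\le C|s|/N$. The difference $\hat I_i-Y_i$ consists of terms quadratic in $M-m_0$ and of the $W^{ab}$. On $\rho_m^{1/2}$ it thus has norm $O(\eta+s^2/N^2)$. By Duhamel's formula, we may replace both $\hat I_i$ by $Y_i$ in (22) at a cost $O(\eta|t|+|t|^3/N^2)$.

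The expectation now factorizes over sites. Because $m_0\cdot\sigma$ commutes with the one-spin state, no commutator term appears at second order. Each factor equals $1-n^2t^2\Delta^2/2N^2+O(|t|^3/N^3)$, where
$$\Delta^2=|\nabla\Omega(m_0)|^2-\big(m_0\cdot\nabla\Omega(m_0)\big)^2.\tag{23}$$

For a general smooth $f$, Proposition 1 lets us discard $(1-\chi)f$. Expand $\chi f$ in a Fourier series in $\varphi$. Its components decay faster than any power of $n$ in every symbol seminorm. Those with $|n|>N$ are negligible, and for the others the error constants above grow only polynomially in $n$. Summing gives our main result.

**Proposition 2.** *Let $0<\alpha<d$ and let $\Gamma$ be stable and nonresonant. For smooth $f$, write $f(m(t))=\sum_nc_ne^{in\Omega_0t}$. Then, for every $\delta>0$ and $|t|\le N^{2/3}$,*
$$\langle\operatorname{Op}f\rangle(t)=\sum_nc_n\,e^{in\Omega_0t}\exp\Big(-\frac{n^2\Delta^2t^2}{2N}\Big)+O\Big(\frac1{\sqrt N}+\frac{|t|}{N^{2q-\delta}}+\frac{|t|^3}{N^2}\Big).$$
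*The choice $f(m)=m^a$ gives $\langle M^a\rangle(t)$.*

For $\alpha<3d/4$ we have $2q>1/2$. If $\Delta>0$, the magnetization then relaxes to its orbit average, and each harmonic has a Gaussian envelope in $t/\sqrt N$. For $\alpha\ge3d/4$, the oscillations persist at least until $N^{2q-o(1)}$, essentially the square of the Emch–Radin time.

The condition $\Delta>0$ holds whenever $\partial\Omega/\partial I_1\ne0$. In the transverse-field example, (3) reduces to the Duffing equation $\ddot m_z=-4(h_x^2-\mathcal E)m_z-2m_z^3$. At small amplitude $z$,
$$\Omega^2=4h_x(h_x+\mu)-\big(\tfrac12+2h_x/\mu\big)z^2+O(z^4).$$
So $\Delta>0$ for all but countably many of the small orbits considered in Section 2.

### 4.3 Emch–Radin model with weak exchange

In the first example of Section 2, symmetry removes the restriction $\alpha<3d/4$. Choose $\gamma$ and $h_z$ so that the hypotheses hold. Let $\mathcal G$ be the group generated by rotations about $e_z$ and the rotation by $\pi$ about $e_x$. It leaves $\Gamma$ and $H+Nh_zM^z$ invariant.

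We first show that $U$ and $Z+h_zM^z$ can be chosen $\mathcal G$-invariant. Use invariant cutoffs. At order two we have $\Phi_T=e^{T\tilde{\mathsf A}}$, so $a$ is characterized by $e^{-a}\tilde{\mathsf A}e^a$ being an infinitesimal rotation about $m$. The matrix $\tilde{\mathsf A}$ in (6) is covariant and independent of $h_z$. The quadratic generator is therefore invariant.

At higher orders, average the cancellation equation first over rotations about $e_z$. The field then drops out of $\{G,Z\}$, and we can average over all of $\mathcal G$. The remainders can be averaged as well, because rotations preserve flatness and all the operator classes. The coefficients $k_i$ in (19) thereby become invariant functions of $m$.

Taking the bracket of (19) with $M$ replaces $k_i$ by $2\nabla k_i\times m$. This vanishes when $m_z=0$, because the rotation by $\pi$ about such an $m$ belongs to $\mathcal G$. It is therefore $m_z$ times a symbol. With $M^+=M^x+iM^y$ and $\hat\omega=2(1+\gamma)M^z-2h_z$, we obtain
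$$\{Z,M^+\}=iM^+\hat\omega+XM^z+O(1/N),\qquad X\in\mathcal A_2.$$

Both $U$ and $Z$ commute with $M^z$. By (16),
$$\|XM^ze^{is\hat\omega}\phi(t)\|_2\le CN^\delta\varepsilon\,\|M^z\psi_0\|_2+O(N^{-\infty}),$$
and the squares of $\|M^z\psi_0\|_2$ sum over $S_0$ to at most $1/N$.

Now differentiate $\langle\phi(s),M^+e^{i(t-s)\hat\omega}\phi(s)\rangle$ in $s$, as in Section 4.2. By (16) and (17), conjugating $M^+$ by $U$ or $U^\dagger$ changes it by $O(N^\delta\varepsilon)$ on flat states. Using (20), we find for $|t|\le N$
$$\langle M^+\rangle(t)=\mu\,e^{-2ih_zt}\cos^N\!\Big(\frac{2(1+\gamma)t}N\Big)+O\Big(N^{-q+\delta}\big(1+|t|/\sqrt N\big)\Big).$$
The field commutes with $H$, so this formula for one value of $h_z$ implies it for all values.

**Proposition 3.** *Let $0<\alpha<d$, $g=\mathrm{diag}(-\gamma,-\gamma,1)$, $h=h_ze_z$ with any $h_z\in\mathbb R$, and $m_0=\mu e_x$. For all but countably many $\gamma>-\min\Sigma$, and for $A=\sum_xa_x\sigma_x^x$,*
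$$\langle A\rangle(t)=\langle A\rangle(0)\Big[\cos(2h_zt)\,e^{-2(1+\gamma)^2t^2/N}+o(1)\Big]$$
*uniformly for $|t|\le N^b$, whenever $b<\frac12+q$. For $d=1$ the condition on $\gamma$ is $\gamma>0$.*

For a chain with $\alpha>1/2$, an arbitrarily weak exchange thus lengthens the relaxation time from $N^{1-\alpha}$ to $\sqrt N$. This is a rigorous form, for $\alpha<d$, of the protection of one-axis twisting by exchange interactions proposed in [20].

## 5. Discussion and outlook

We have obtained the relaxation law of the magnetization for long-range quantum spin models without using an exact solution. On a stable, nonresonant orbit, the initial fluctuations of energy and spin length produce a spread of frequencies, and this spread causes the Gaussian decay. Equilibration would require the magnetization to leave the orbit, which takes longer than any power of $N$.

The Emch–Radin model itself has $\nu(\lambda)=0$ for all $\lambda$, so it lies on the boundary of the stable region. Inside that region and away from resonances, the threshold at $\alpha=d/2$ in (1) is absent from the relaxation of the magnetization. A logarithmic relaxation time is excluded there as well.

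Several questions remain open. We have not treated unstable or resonant orbits, nor the inhomogeneous initial states that the exact solution in [2] allows. For $\alpha\ge3d/4$, the full Gaussian decay is proved only in the symmetric setting of Proposition 3. In general, our bound $N^{-2q+\delta}$ on the frequency shift then exceeds the initial frequency spread $N^{-1/2}$, and we do not know whether $3d/4$ is a true threshold. Finally, Proposition 1 gives only a lower bound on the equilibration time.
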